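\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arcsinh}{arcsinh}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the cusp shape bound for cone deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Purcell bounded the speed at which the shape of a cusp moves while $n$
other cusps of a hyperbolic 3--manifold are filled by a cone
deformation. We give a short proof of this bound, with a smaller
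constant. The rates of the cone angles, originally found by two parity
arguments, are obtained as the fixed point of a contraction. Her
estimates for the cusps of highly twisted knots follow.

We assume a lower bound on the normalized length of each filling slope.
The original proof uses this bound and its applications verify it, but
the original statement omits it. We show that the statement is false
without it.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

A long Dehn filling changes the geometry of a hyperbolic 3--manifold
only slightly \cite{T}. To extract geometry from a knot diagram, one
needs a quantitative form of this principle that behaves well when many
cusps are filled, since there is one filling for each twist region.
Purcell \cite{P} gave such a result for the shape of an unfilled cusp.
Two features make it useful: each filling slope need only exceed a
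length that is independent of the number $n$ of fillings, and the error
is of order $\sqrt n$.

These features are also what make the proof long. Later work of Hodgson
and Kerckhoff \cite{HK3} and of Futer, Purcell and Schleimer \cite{FPS}
treats several cusps more simply, by raising all cone angles in unison.
The price is a hypothesis on all the slopes together, which becomes more
restrictive as $n$ grows. The introduction to \cite{HK3} explains this
and refers to \cite{P} for the other approach. In this paper we keep
both features and remove most of the work.

\subsection{Cone deformations}

All manifolds will be orientable. Let $X$ be a complete hyperbolic
3--manifold of finite volume. Let $M$ be obtained by filling $n$ of its
cusps along slopes $\sigma_1,\dots,\sigma_n$, leaving at least one cusp
$T$ unfilled. The \emph{normalized length} of a slope is its length on a
horospherical torus divided by the square root of the area of that
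torus. We write $L_j$ for the normalized length of $\sigma_j$ in $X$.

\begin{define}
A \emph{cone deformation} from $X$ to $M$ is a smooth family $X_t$,
$0\le t\le\tau$, of hyperbolic cone structures on $M$, singular along
the cores of the filling tori, whose cone angles run from $0$ at
$X_0=X$ to $2\pi$. The unfilled cusps stay complete. As in \cite{P}, a
core is dropped from the singular locus once its angle reaches $2\pi$.
The \emph{tube radius} of $X_t$ is the supremum of the $r$ for which the
tubes of radius $r$ about the singular components are embedded and
disjoint.
\end{define}

There are many such families, because the angles may grow at different
rates. The problem is to choose the rates well. The word
``parameterization'' in \cite{P} refers to this choice.

\subsection{Cusp shapes}

The horospherical tori about $T$ determine a path $\gamma(t)$ in the
Teichm\"uller space of the torus. We use the Teichm\"uller metric
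$\frac12\log K$. Put $\kappa=1.69785$ and
\[
I(R)=\frac{8\pi^2}{\kappa}\,\cosh^2\!R\;e^{\sech 2R},
\qquad
C(R)=\frac{\kappa}{32\pi^4\sinh 4R}.
\]
The function $I$ is the one in \cite{P}, with its defining integral
evaluated. It increases on $[0.56,\infty)$, and $I(0.56)=113.04\ldots$.
The function $C$ decreases strictly to $0$.

\begin{theorem}\label{thm:main}
Suppose given:
\begin{itemize}
\item a manifold $X$, a filling $M$ along $n$ slopes, and an unfilled
  cusp $T$, as above;
\item a number $R_1\ge0.56$ such that $L_j^2>I(R_1)$ for every $j$.
\end{itemize}
Then there is a cone deformation from $X$ to $M$, with
$\tau\le(2\pi)^2$ and with tube radius greater than $R_1$ throughout,
such that
\[
2\,\|\gamma'(t)\|^2\Area(\partial U_t)\le n\,C(R_1)
\]
for all $t$ and every embedded horoball neighborhood $U_t$ of $T$ in
$X_t$.
\end{theorem}

This is the main theorem of \cite{P}, Theorem 1.2 there, with one
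necessary correction. As printed, that theorem assumes a deformation of
tube radius greater than $R_1$ and says nothing about the $L_j$. Its
proof takes the lower bound $I(R_1)$ for $L_j^2$ to be a consequence of
the tube radius bound \cite[Lemma 4.3]{P}, but it is the converse
implication that is proved in \cite{HK2}. Proposition
\ref{prop:example} shows that the printed statement fails for every
choice of the function $C$. We have therefore made the bound on $L_j$
the hypothesis, and the existence of the deformation part of the
conclusion. The applications in \cite{P} all check this bound directly.
Nothing else is weakened: our $C$ is smaller than the constant in
\cite{P}, and $U_t$ need not be assumed to avoid any tubes.

The two companion theorems of \cite{P} follow, under the same
hypotheses and for the same deformation.

\begin{theorem}\label{thm:length}
The normalized length $L$ of any slope on $T$ satisfies
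\[
|\dot L|\le L\,\sqrt{\frac{n\,C(R_1)}{2\Area(\partial U_t)}}.
\]
\end{theorem}

For a slope $\mu$ on $T$, the \emph{normalized height} $h_\mu$ is the
reciprocal of the normalized length of $\mu$. The height over the
shortest slope is $h=\max_\mu h_\mu$.

\begin{theorem}\label{thm:height}
For every slope $\mu$ on $T$,
\[
|h_\mu(M)-h_\mu(X)|\le(2\pi)^2\sqrt{\frac{n\,C(R_1)}2}
=\frac12\sqrt{\frac{\kappa\,n}{\sinh4R_1}}.
\]
The same bound holds for $|h(M)-h(X)|$.
\end{theorem}

Here is the idea of the proof. Let $s_j$ be the rate of change of the
square of the $j$-th cone angle. The Hodgson--Kerckhoff boundary formula
gives an inequality
\[
4\|\gamma'\|^2\Area(\partial U)\le
\sum_j\bigl(k_j^2s_j^2-\lambda_j(s)^2\bigr),
\]
where the $k_j$ are explicit, the $\lambda_j$ are linear forms, and the
right side is positive definite. We need each summand to be nonnegative,
in order to control the tubes. We need each $s_j\ge1$, in order to
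finish in time. Finally, we need the sum to be of order $n$. All three
hold if the $j$-th summand \emph{equals} $k_j^2$ for every $j$, and these
equations say that $s$ is the fixed point of a contraction. This
replaces the parity inductions and transversality arguments of
\cite[Lemmas 4.1, 4.2, 4.4, 4.5]{P}. It also makes $s$ a smooth vector
field, which we can integrate.

\subsection{Applications to knot theory}

We use the terms \emph{twist region}, \emph{prime} and \emph{twist
reduced} as in \cite{FP}. Scale the cusp torus of a hyperbolic knot so
that the meridian has length $1$. Its \emph{height} $H$ is then its
area.

\begin{theorem}\label{thm:knot}
Let $K$ be a knot with a prime, twist reduced diagram that has $n\ge2$
twist regions, each with at least $c\ge114$ crossings. Then
\[
n\,(1-f(c))^2\le H\le n\,\bigl(\sqrt{n-1}+f(c)\bigr)^2,
\qquad
f(c)=\frac12\sqrt{\frac{\kappa}{\sinh(4I^{-1}(c))}}.
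\]
\end{theorem}

Here $f(c)<0.31$, and $f(c)\to0$ as $c\to\infty$. The corresponding
result in \cite{P} has $c\ge116$ and a larger $f$. For example, at
$c=145$ the value $0.18456$ obtained there becomes $0.125$.

\subsection{Organization of this paper}

Section \ref{sec:background} states the deformation theory that we
quote, and Section \ref{sec:change} derives the inequality above.
Section \ref{sec:boundary} proves Theorems \ref{thm:main} and
\ref{thm:length}. Theorem \ref{thm:height} is proved in Section
\ref{sec:meridian} and Theorem \ref{thm:knot} in Section
\ref{sec:knots}. Section \ref{sec:example} contains the counterexample.

\subsection{Attribution}

No result of \cite{P} is used in the proofs, but the overall strategy is
hers, including the aim of making the boundary terms sum to order $n$.
She credits Hodgson and Kerckhoff with the idea of choosing rates that
make every boundary term nonnegative. That the $L^2$ norm of a
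deformation controls cusp shape appears in \cite[\S7]{B2} and
\cite[\S3]{P}. Lemma \ref{lem:pack} is the packing argument of
\cite[\S4]{HK2}, adapted to unequal radii and to horoballs; compare
\cite[\S4]{FPS}. The monotone quantity in Lemma \ref{lem:monotone} is an
integrated form of the differential inequality of \cite[\S5]{HK2}. I
have not seen the contraction argument or the counterexample elsewhere.
Statement numbers for \cite{P} refer to its arXiv version.

\section{Background on cone deformations}\label{sec:background}

Throughout, $N$ is a hyperbolic cone-manifold of finite volume whose
singular locus $\Sigma$ is a link. The $j$-th component has cone angle
$\alpha_j\in(0,2\pi]$ and length $\ell_j$. We allow $N$ to have cusps,
and all deformations keep them complete. A dot denotes $d/dt$.

\subsection{Existence and limits}

\begin{theorem}[Thurston, Hodgson--Kerckhoff]\label{thm:exist}\
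\begin{enumerate}
\item[(a)] The complete structure on $X$ deforms smoothly to cone
  structures on $M$ with all angles equal to a small $\alpha>0$. As
  $\alpha\to0$, the tube radius tends to infinity and
  $\alpha/\ell_j\to L_j^2$.
\item[(b)] The cone structures near $N$ are smoothly parameterized by
  their cone angles.
\item[(c)] Let $N_t$, $t_0\le t<t_1$, be a smooth path of cone
  structures with increasing angles at most $2\pi$, and with tube radius
  bounded away from $0$. Then as $t\to t_1$, the $N_t$ converge in the
  bilipschitz topology to a cone structure with the same underlying
  manifold and link.
\end{enumerate}
\end{theorem}

For (a), see \cite{T} and \cite[equation (37)]{HK2}. For (b), see
\cite[Theorem 4.8]{HK1} and \cite{B1}. Part (c) is \cite[Theorem
1.2]{HK2}, which holds for any number of components, as noted there. Its
hypothesis of bounded volume follows from the Schl\"afli formula. It is
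stated for closed manifolds, but it allows limiting angles equal to $0$.
So it covers cusps, which can be given angles that tend rapidly to $0$
as $t\to t_1$.

\subsection{Boundary terms}

Let $E$ be the flat bundle of local Killing fields on $N-\Sigma$. The
squared norm of a Killing field at a point is the sum of the squared
norms of its translational and rotational parts there. A tangent vector
$(\dot\alpha_j)$ gives a class in $H^1(N-\Sigma;E)$, the derivative of
the holonomy, and this class in turn determines the $\dot\alpha_j$.

\begin{theorem}[Hodgson--Kerckhoff]\label{thm:hodge}
The class is represented by a closed $E$-valued 1--form $\omega$ with
the following property. If $V_j$ are disjoint embedded tubes about the
components of $\Sigma$, then
\[
\int_{N-\bigcup V_j}|\omega|^2\le\sum_j b_j .
\]
For a tube $V$ of radius $r$, angle $\alpha$ and core length $\ell$, the
term $b$ is given by
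\begin{align*}
\frac{b}{\Area(\partial V)}={}&
\Bigl(\frac{u}{\sinh r\cosh r}+x\tanh r\Bigr)
\Bigl(\frac{u}{\sinh^2r}+\frac{u}{\cosh^2r}-2x-\frac{x}{\cosh^2r}\Bigr)\\
&-y^2\tanh r\Bigl(2+\frac1{\cosh^2r}\Bigr),
\end{align*}
where $u=-\dot\alpha/(2\alpha)$, $x=\frac12\frac{d}{dt}\log(\ell/\alpha)$,
$y$ is real, and $\Area(\partial V)=\alpha\ell\sinh r\cosh r$.
\end{theorem}

Here $\omega$ is the harmonic representative of \cite{HK1}, and $b$ is
the boundary term of its standard part $u\,\omega_m+(x+iy)\,\omega_l$.
The inequality is \cite[Lemmas 2.3, 2.5, 2.6]{HK2}. The values of $u$
and $x$ come from \cite[Lemma 2.1]{HK2}, and the formula for $b$ is that
of \cite[\S2]{HK2} in factored form. Complete cusps contribute no
boundary term; see \cite[\S4]{B1} and \cite[\S5]{FPS}.

\section{Change in cusp shape}\label{sec:change}

We first bound the left side of Theorem \ref{thm:hodge} from below.

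\begin{lemma}\label{lem:cusp}
If $U$ is an embedded horoball neighborhood of $T$, then
\[
\int_U|\omega|^2\ge2\|\gamma'\|^2\Area(\partial U).
\]
Moreover, the normalized length of any slope on $T$ satisfies
$|\dot L|\le\|\gamma'\|L$.
\end{lemma}

\begin{proof}
Use coordinates $(w,v)\in\CC\times\RR_{>0}$ on $\HH^3$, so that $U$ is
the quotient of $\{v\ge1\}$ by a lattice $\Lambda\subset\CC$. The
lattice varies by $\dot g=c_0g+c_1\bar g$, for constants $c_0,c_1$. The
Beltrami coefficient of this variation is $c_1$, so
$\|\gamma'\|=|c_1|$. For the slope represented by $g\in\Lambda$ we have
$\dot L/L=\operatorname{Re}(c_1\bar g/g)$. This gives the second claim.

Identify Killing fields with polynomials $K$ of degree at most $2$, that
is, with vector fields $K(\xi)\,\partial_\xi$ on $\CC$. At $(w,v)$ the
squared norm of $K$ is
\[
2|K(w)|^2/v^2+|K'(w)|^2+v^2|K''(w)|^2/2.
\]
Evaluating the values of $\omega$ at $\xi=w$ gives a scalar 1--form
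$\beta$ on $U$. If $\beta_{\bar w}$ is its coefficient of $d\bar w$,
then $|\omega|^2\ge4|\beta_{\bar w}|^2$.

On $U$ we have $\omega=(c_0\,dw+c_1\,d\bar w)\,\partial_\xi+dS$ for a
section $S$ of $E$, since the first term represents the same variation
of holonomy. Evaluating $dS$ at $w$ gives $d(S(w))-S'(w)\,dw$. Hence
$(\beta-c_1\,d\bar w)\wedge dw$ is exact, and $\beta_{\bar w}$ has mean
$c_1$ on each horospherical torus. By Cauchy--Schwarz,
\[
\int_U|\omega|^2\ge4|c_1|^2\Area(\partial U)\int_1^\infty\frac{dv}{v^3}
=2|c_1|^2\Area(\partial U).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:energy}
Let $V_j$ be disjoint embedded tubes of radii $r_j$, and let $U$ be
disjoint from them. Put
\[
p_j=\frac{\dot\alpha_j}{\alpha_j\sinh^2r_j},\qquad
\nu_j=\frac{d}{dt}\log\frac{\ell_j}{\alpha_j}.
\]
Then
\[
4\|\gamma'\|^2\Area(\partial U)\le
\sum_j\alpha_j\ell_j\sinh^2r_j\,\bigl(p_j^2-\nu_j^2\bigr).
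\]
The right side is positive unless every $\dot\alpha_j$ is zero.
\end{prop}

\begin{proof}
In Theorem \ref{thm:hodge} we have $u=-\frac12p\sinh^2r$ and
$x=\frac12\nu$. Write $z=\tanh r$ and discard the term in $y$. This
gives
\begin{align*}
\frac{4b}{\alpha\ell\sinh^2r}
&\le(p-\nu)\bigl((1+z^2)p+(3-z^2)\nu\bigr)\\
&=2(p^2-\nu^2)-(1-z^2)(p-\nu)^2\;\le\;2(p^2-\nu^2).
\end{align*}
The inequality now follows from Lemma \ref{lem:cusp}. If its right side
is not positive, then $\omega$ vanishes outside the tubes. The
complement of the tubes is homotopy equivalent to $N-\Sigma$, so the
class of $\omega$ is zero, and so are the $\dot\alpha_j$.
\end{proof}

\section{Bounding the boundary terms}\label{sec:boundary}

\subsection{Choosing the tubes}

Let
\[
\Upsilon(R)=\frac{\kappa\tanh R}{\cosh2R}.
\]
With $c=\cosh2R$, differentiation gives
\begin{equation}\label{eq:logder}
\frac{\Upsilon'}{\Upsilon}=-\frac{2(c^2-c-1)}{c\sinh2R},
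\qquad
\frac{I'}{I}=-\frac{2\sinh^2R}{c}\cdot\frac{\Upsilon'}{\Upsilon}.
\end{equation}
So on $[0.56,\infty)$ the function $\Upsilon$ decreases strictly to $0$,
and $I$ increases strictly. We will give the $j$-th tube the radius
$\rho_j$ defined by $\Upsilon(\rho_j)=\alpha_j\ell_j$. The next two
lemmas show that these tubes fit.

\begin{lemma}\label{lem:pack}
Take tubes of radius at least $\frac12$ about all components of
$\Sigma$, and possibly a horoball neighborhood of a cusp. Suppose their
interiors are embedded and disjoint. Let $V$ be one of the tubes, with
radius $R$, angle $\alpha$ and core length $\ell$. Suppose $V$ is
tangent to $W$, where $W$ is $V$ itself, another tube of radius at least
$R$, or the horoball neighborhood. Then $\alpha\ell>\Upsilon(R)$.
\end{lemma}

\begin{proof}
The completed universal cover of $N-\Sigma$ has infinite cone angles and
is CAT$(-1)$; see \cite[\S4]{HK2} and \cite[\S4]{FPS}. Lifts of tubes
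and horoballs are strictly convex in it. So the tangency gives distinct
lifts $\widetilde V,\widetilde W$ that meet in a single point $q$. Take
cylindrical coordinates $(r,\theta,\zeta)$ about the core of
$\widetilde V$, with $q=(R,0,0)$. The stabilizer $\Lambda$ of
$\widetilde V$ acts on the $(\theta,\zeta)$-plane as a lattice of
covolume $\alpha\ell$. For $0\ne g\in\Lambda$, the lift $g\widetilde W$
meets $\widetilde V$ at $gq\ne q$. Hence $\widetilde W$ and
$g\widetilde W$ are distinct, and their interiors are disjoint.

\emph{A computation in $\HH^3$.} Use the same coordinates in $\HH^3$.
Developing near $q$ places a tube or horoball $W_0$, corresponding to
$\widetilde W$, tangent to $\{r\le R\}$ at $q$. It contains the open ball
$B$ of radius $R$ about $(2R,0,0)$. The distance from this center to
$(r,\theta,\zeta)$ has hyperbolic cosine $P\cosh r-Q\sinh r$, where
\[
P=\cosh2R\cosh\zeta,\qquad Q=\sinh2R\cos\theta .
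\]
For $|\theta|<\pi/2$, the minimum over $r$ is $\sqrt{P^2-Q^2}$, attained
where $\tanh r=Q/P\le\tanh2R$. So the radial ray over $(\theta,\zeta)$
meets $B$ exactly when $P^2-Q^2<\cosh^2R$, that is, when
$(\theta,\zeta)$ lies in
\[
S=\bigl\{\cosh^22R\,\sinh^2\zeta+\sinh^22R\,\sin^2\theta<\sinh^2R,\
|\theta|<\pi/2\bigr\}.
\]
It then enters $B$ at a radius $r_0<2R$. There
$(P+Q)e^{-r_0}+(P-Q)e^{r_0}=2\cosh R$, and the first term is the larger.
Since $Q\le2\sinh R\cosh R$ and $P^2<Q^2+\cosh^2R\le4\cosh^4R$, we get
\[
e^{r_0}\cosh R\le P+Q<2e^R\cosh R.
\]
Thus $r_0<R+\log2<R+1$.

\emph{Transfer to the cover.} The convex set
$\{0<r<2R,\ |\theta|<\pi/2\}$ misses the core of $W_0$, if there is one.
Intersect it with the open $\frac12$-neighborhoods of $\{r\le R\}$ and of
$W_0$, to get convex sets $A_1$ and $A_2$. A geodesic leaving $V$ or $W$
must travel at least $\frac12$ to reach $\Sigma$. So the local isometry
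from $\HH^3$ to the cover, defined near $q$, extends over $A_1$ and over
$A_2$. The extensions agree on the convex set $A_1\cap A_2$. Because
$r_0<R+1$, the ray over a point of $S$ lies in $A_1\cup A_2$ until after
it enters $B$. Hence the corresponding ray in the cover lies in the
interior of $\widetilde W$ just beyond radius $r_0$.

The rays over $(\theta,\zeta)$ and $-(\theta,\zeta)$ have the same
$r_0$. If $g=2(\theta,\zeta)$ were a nonzero element of $\Lambda$, it
would carry the second ray to the first, and $g\widetilde W$ would
overlap $\widetilde W$. Therefore $\Lambda\cap2S=\{0\}$.

\emph{The area.} Since $\sinh$ is convex on $[0,\infty)$ and
$|\sin\theta|\le|\theta|$, the set $S$ contains the open ellipse with
semi-axes
\[
\theta_0=\frac1{2\cosh R},\qquad
\zeta_0=\arcsinh\frac{\sinh R}{\cosh2R}
\ge\sqrt2\,\log2\cdot\frac{\sinh R}{\cosh2R}.
\]
The last step uses concavity of $\arcsinh$ and
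$\sinh R/\cosh2R\le1/\sqrt8$. A planar lattice whose nonzero vectors
have length at least $2$ has covolume at least $2\sqrt3$. So
\[
\alpha\ell\ge2\sqrt3\,\theta_0\zeta_0
\ge\sqrt6\,\log2\cdot\frac{\tanh R}{\cosh2R},
\]
and $\sqrt6\,\log2=1.697856\ldots>\kappa$.
\end{proof}

\begin{lemma}\label{lem:tubes}
Suppose $N$ has tube radius at least $0.56$, and
$\alpha_j\ell_j=\Upsilon(\rho_j)$ with $\rho_j\ge0.56$ for each $j$.
Then the closed tubes of radii $\rho_j$ are embedded and disjoint. They
miss every horoball neighborhood whose interior is embedded.
\end{lemma}

\begin{proof}
Give the $j$-th tube radius $\min(r,\rho_j)$, and let $r$ grow from
$0.56$. At a first tangency, the smaller of the tubes involved, say the
$j$-th, has a radius $R\in[0.56,\rho_j]$. Lemma \ref{lem:pack} gives
$\Upsilon(\rho_j)>\Upsilon(R)$, which is impossible. Now grow a horoball
neighborhood from deep in its cusp. A first tangency with a tube is
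impossible for the same reason.
\end{proof}

\subsection{A monotone quantity}

Fix $R_1\ge0.56$.

\begin{define}
A cone-manifold $N$ is \emph{admissible} if it satisfies the hypotheses
of Lemma \ref{lem:tubes}, and if for each $j$
\[
\Phi_j:=\frac{\alpha_j^2\,I(\rho_j)}{(2\pi)^2}>I(R_1).
\]
\end{define}

If $N$ is admissible, then $I(\rho_j)\ge\Phi_j$, so $\rho_j>R_1$. By
Lemma \ref{lem:tubes}, the tube radius is then greater than $R_1$. In
particular, admissibility is an open condition.

Use the $\alpha_j^2$ as coordinates, and write
$s_j=\frac{d}{dt}\alpha_j^2$. Apply Proposition \ref{prop:energy} with
$r_j=\rho_j$. Then $p_j=s_j/(2\alpha_j^2\sinh^2\rho_j)$, and
$\Upsilon(R)/\sinh^2R=4\kappa/\sinh4R$. So for every embedded horoball
neighborhood $U$ of $T$,
\begin{equation}\label{eq:key}
4\|\gamma'\|^2\Area(\partial U)\le
\sum_j\bigl(k_j^2s_j^2-\lambda_j(s)^2\bigr),
\end{equation}
where
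\[
k_j^2=\frac{\kappa}{\alpha_j^4\sinh4\rho_j},\qquad
\lambda_j(s)=\sqrt{\alpha_j\ell_j}\,\sinh\rho_j\cdot\nu_j .
\]
The $\lambda_j$ are linear in $s$, and the right side of \eqref{eq:key}
is positive definite. Its $j$-th summand is a positive multiple of
$p_j^2-\nu_j^2$.

\begin{lemma}\label{lem:monotone}
At an admissible structure,
\[
\frac{d}{dt}\log\Phi_j=\frac{2\sinh^2\rho_j}{\cosh2\rho_j}\,(p_j-\nu_j)
\qquad\text{and}\qquad
k_j^2\le2\,C(R_1)\Bigl(\frac{I(R_1)}{\Phi_j}\Bigr)^2 .
\]
\end{lemma}

\begin{proof}
Drop the index, and put $a=\dot\alpha/\alpha=p\sinh^2\rho$. The
logarithmic derivative of $\Upsilon(\rho)=\alpha\ell$ is $2a+\nu$. By
\eqref{eq:logder},
\[
\frac{d}{dt}\log\Phi=2a-\frac{2\sinh^2\rho}{\cosh2\rho}(2a+\nu)
=\frac{2\,(a-\nu\sinh^2\rho)}{\cosh2\rho}.
\]
For the second claim, eliminate $\alpha$ to get
\[
k^2=\frac{\kappa}{16\pi^4\Phi^2}\cdot\frac{I(\rho)^2}{\sinh4\rho}.
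\]
With $z=\tanh R$, the function $I(R)^2/\sinh4R$ is a constant multiple
of $e^{2\sech2R}/(z+z^3)$. It is therefore decreasing, and we may
replace $\rho$ by $R_1$.
\end{proof}

\subsection{Selecting the rates}

\begin{lemma}\label{lem:rates}
Let $k_1,\dots,k_m$ be positive numbers, and let
$\lambda_1,\dots,\lambda_m$ be linear forms on $\RR^m$. Suppose
$\sum_j(k_j^2s_j^2-\lambda_j(s)^2)$ is positive definite. Then there is
a unique $s$ with all $s_j\ge1$ such that
\[
k_j^2s_j^2-\lambda_j(s)^2=k_j^2\qquad\text{for every }j.
\]
It depends smoothly on the $k_j$ and $\lambda_j$.
\end{lemma}

\begin{proof}
We seek a fixed point of the smooth map $F\colon\RR^m\to\RR^m$ given by
\[
F(s)_j=\sqrt{1+\lambda_j(s)^2/k_j^2}.
\]
Use the norm $|s|^2=\sum k_j^2s_j^2$. By hypothesis there is $\delta<1$
with $\sum\lambda_j(s)^2\le\delta^2|s|^2$. Since $x\mapsto\sqrt{1+x^2}$
is $1$-Lipschitz,
\[
|F(s)-F(s')|^2\le\sum_j\lambda_j(s-s')^2\le\delta^2|s-s'|^2 .
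\]
So $F$ has a unique fixed point. As $\mathrm{Id}-DF$ is invertible, the
implicit function theorem gives smoothness.
\end{proof}

\subsection{The deformation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\Phi_*$ with $I(R_1)<\Phi_*<\min_jL_j^2$. We construct a
piecewise smooth path of admissible structures along which
\begin{equation}\label{eq:keep}
\alpha_j^2\ge t,\qquad\Phi_j\ge\Phi_*,\qquad
4\|\gamma'\|^2\Area(\partial U_t)\le\sum_jk_j^2 .
\end{equation}
Here $j$ ranges over the components that are still singular.

For $0<t\le\epsilon$, put $\alpha_j^2=t$, using Theorem
\ref{thm:exist}(a). As $t\to0$ we have $\alpha_j\ell_j\to0$, so
$\rho_j\to\infty$. The definitions then give
\[
\Phi_j=\frac{\alpha_j}{\ell_j}\,\tanh(2\rho_j)\,e^{\sech2\rho_j}
\longrightarrow L_j^2 .
\]
So for small $\epsilon$ these structures are admissible, and
\eqref{eq:keep} follows from \eqref{eq:key} with $s=(1,\dots,1)$.

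By Theorem \ref{thm:exist}(b), the solution $s$ of Lemma
\ref{lem:rates} is a smooth vector field near any admissible structure.
Follow it from $X_\epsilon$ for as long as the structure is admissible
and all angles are less than $2\pi$. The conditions \eqref{eq:keep}
persist. The first holds because $s_j\ge1$. The second holds by Lemma
\ref{lem:monotone}, because $p_j>0$ and $p_j^2-\nu_j^2>0$. The third
holds because the $j$-th summand of \eqref{eq:key} is $k_j^2$.

This path is defined on a maximal interval $[\epsilon,t_1)$, where
$t_1\le(2\pi)^2$. By Theorem \ref{thm:exist}(c) it has a limit
$X_{t_1}$. The limit is admissible, since the inequalities
$\rho_j\ge0.56$ and $\Phi_j\ge\Phi_*$, and the lower bound $0.56$ on the
tube radius, pass to the limit. The vector field is thus smooth near
$X_{t_1}$, and maximality forces some angle to equal $2\pi$ there. Drop
all such components from the singular locus. The structure remains
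admissible, and we continue in the same way with the others. After at
most $n$ stages we reach a complete, nonsingular hyperbolic structure on
$M$, at a time $\tau\le(2\pi)^2$.

Put $\delta=I(R_1)/\Phi_*<1$. By \eqref{eq:keep} and Lemma
\ref{lem:monotone},
\[
2\|\gamma'\|^2\Area(\partial U_t)\le\delta^2\,n\,C(R_1)
\]
except at the finitely many endpoints of the smooth pieces. Finally,
compose with a smooth increasing homeomorphism of $[0,\tau]$ that fixes
these endpoints, is flat at them, and has derivative at most $1/\delta$.
This makes the path smooth, and the required inequality holds at all
times.
\end{proof}

Theorem \ref{thm:length} follows at once, by the second claim of Lemma
\ref{lem:cusp}.

\begin{remark}
With $z=\tanh R$ and $g=2\kappa z^4/(1+z^2)$, the constant in \cite{P}
is $C_P=1/\bigl(4g\,(I-4\pi^2z/g)^2\bigr)$. Since $e^{\sech2R}\le1/z$,
\[
e^{\sech2R}\Bigl(1-\frac{4\pi^2z}{gI}\Bigr)
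=e^{\sech2R}-\frac{1-z^4}{4z^3}\le\frac{1+z^2}{2z},
\]
and the left side is positive for $R\ge0.56$. It follows that
$C\le z\,C_P<C_P$.
\end{remark}

\section{Bounding the meridian}\label{sec:meridian}

\begin{lemma}\label{lem:meridian}
If $N$ is admissible, then $T$ has a horoball neighborhood with embedded
interior, on whose boundary every slope has length at least $1$.
\end{lemma}

\begin{proof}
Grow a horoball neighborhood $U$. By Lemma \ref{lem:tubes} it does not
reach the tubes, so it stops by becoming tangent to itself. Repeat the
proof of Lemma \ref{lem:pack} with $V=W=U$. In upper half-space,
$\widetilde V$ is now $\{v\ge1\}$, the rays are vertical, and $W_0$ is a
horoball of Euclidean diameter $1$. The set $S$ is the open disk of
radius $\frac12$, and the rays over $S$ enter $W_0$ within distance
$\log2$ of $\widetilde V$. As before, $\Lambda\cap2S=\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:height}]
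For $0<t<\tau$, take $U_t$ from Lemma \ref{lem:meridian}. Then
$h_\mu\le\sqrt{\Area(\partial U_t)}$. By Lemma \ref{lem:cusp} and Theorem
\ref{thm:main},
\[
|\dot h_\mu|\le\|\gamma'\|\,h_\mu\le\sqrt{n\,C(R_1)/2}.
\]
Integrate over an interval of length at most $(2\pi)^2$. The bound does
not depend on $\mu$, so it also holds for $h=\max_\mu h_\mu$.
\end{proof}

\section{Cusp shapes of hyperbolic knots}\label{sec:knots}

Let $K$ be as in Theorem \ref{thm:knot}. Encircle each twist region by
an unknot, and let $X$ be the complement of the resulting link. Filling
the $n$ new cusps recovers $S^3-K$. We use the following description of
$X$, due to Agol and D.~Thurston \cite[Appendix]{L} and to Futer and
Purcell \cite[\S2]{FP}.

The manifold $X$ is hyperbolic. It is glued from two identical
right-angled ideal polyhedra, each with $n+2$ white faces and $2n$
shaded triangles. These cut the cusp tori into rectangles, which we
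scale to have shaded sides of length $1$. The cusp at a twist region
with $c_j$ crossings consists of two congruent rectangles, and its
filling slope runs along one white side and $c_j$ shaded sides. The cusp
of $K$ consists of $2n$ annuli, each made of two congruent rectangles,
and the meridian $\mu$ runs around each annulus with length $2$.

\begin{proof}[Proof of Theorem \ref{thm:knot}]
The estimates on $X$ are those of \cite[\S6]{P}, and we recall the
argument. Each white side has length $w\in[1,n-1]$. To see this, send
the corresponding ideal vertex to infinity. Two white faces become
parallel lines at distance $1$, and the other $n$ become circles packed
between them. Then $w$ is the distance between the centers of two of
these circles, each of diameter $1$, so $w\ge1$. The nerve of the
packing is a triangulation of the sphere, hence 3--connected. So these
two circles are joined by a chain of at most $n$ tangent circles, each
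of diameter at most $1$. This gives $w\le n-1$.

It follows that
\[
L_j^2=\frac{w^2+c_j^2}{2w}\ge c_j\ge c,\qquad
h_\mu(X)^2=\frac12\sum_{i=1}^{2n}w_i\in[\,n,\ n(n-1)\,],
\]
where $w_i$ is the width of the $i$-th annulus. Apply Theorem
\ref{thm:height} with $0.56\le R_1<I^{-1}(c)$, and let $R_1$ increase to
$I^{-1}(c)$. We obtain
$|h_\mu(S^3-K)-h_\mu(X)|\le\sqrt n\,f(c)$. Since $H=h_\mu(S^3-K)^2$ and
$f(c)<1$, the theorem follows.
\end{proof}

\section{The hypothesis on normalized length}\label{sec:example}

It remains to show that a bound on the tube radius cannot replace the
hypothesis of Theorem \ref{thm:main}. The reason is that a finite cover
can enlarge the cusp while preserving both $n$ and the tube radius.

\begin{prop}\label{prop:example}
Let $R_1\ge0.56$ and $C>0$. There is a cone deformation with $n=1$ and
tube radius greater than $R_1$, with horoball neighborhoods $U_t$, such
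that $2\|\gamma'\|^2\Area(\partial U_t)\le C$ fails for every
parameterization with $\tau\le(2\pi)^2$.
\end{prop}

\begin{proof}
Let $X$ be the complement of the $(-2,3,8)$-pretzel link, with cusps $T$
and $T_1$. We need two facts about it. First, the homology of each cusp
has index $5$ in $H_1(X)\cong\ZZ^2$ \cite[\S2]{AD}. Second, on the curve
of structures that keep $T$ complete, the shape of $T$ is a nonconstant
holomorphic function. This follows from the potential function computed
in \cite[\S5]{AD}; in fact the shape parameterizes that curve \cite{Mo}.

Fill $T_1$ along a sufficiently long slope $\sigma$ to get $M$. By the
second fact, the shapes of $T$ in $X$ and in $M$ are at a distance
$d>0$. By Theorem \ref{thm:main}, there is a cone deformation from $X$
to $M$ with tube radius greater than $R_1$. Choose horoball
neighborhoods $U_t$, small enough to miss the tube, whose boundaries
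have area at least some $a>0$.

Let $\varphi\colon H_1(X)\to\ZZ$ be a surjection that kills $\sigma$. It
descends to $H_1(M)$. By the first fact, it is nonzero on $T$ and on the
core of the filling. So for every large prime $m$, both have connected
preimage in the $m$-fold cyclic cover of $M$ defined by $\varphi$. The
deformation lifts to this cover, with $n=1$ and the same cone angles and
tube radius. The area of $\partial U_t$ is multiplied by $m$. The
distance $d$ is unchanged, because passing to a sublattice is an
isometry of Teichm\"uller space. If the inequality held in the cover, we
would have
\[
d\le(2\pi)^2\sqrt{\frac{C}{2ma}},
\]
which is false for large $m$. Since $n=1$, there are no relative rates
to adjust.
\end{proof}

What survives under a tube radius bound alone is Proposition
\ref{prop:energy}. For any cone deformation with tube radius greater
than $R_1$, and any $U_t$ that misses the tubes of radius $R_1$, it
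gives
\[
4\|\gamma'\|^2\Area(\partial U_t)\le
\frac1{\sinh^2R_1}\sum_j\frac{\ell_j}{\alpha_j}\,\dot\alpha_j^2 .
\]
In the covers above, both sides of this inequality are multiplied by
$m$.

\end{document}
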